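\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\g}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\e}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Quasi-invariance and singularity of heat kernel measures]{Quasi-Invariance and Singularity of Heat Kernel Measures on Infinite-Dimensional Lie Groups}
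\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Cameron--Martin theorem, with $L^p$ bounds and a logarithmic Sobolev inequality, for heat kernel measures on abstract Wiener groups on which $\ad_X+\ad_X^*$ is Hilbert--Schmidt for every $X$. We then treat the groups $C(M,K)$, with $K$ compact semisimple and $\dim M\geq2$, where this condition fails. For every Sobolev metric of order $s>\frac12\dim M$ we show that: 1) the heat kernel measure is singular to its translate by every non-constant map, 2) the endpoint of the based Brownian motion determines its whole path, 3) there is no integration by parts formula in non-constant directions, and 4) the Poincar\'e and logarithmic Sobolev inequalities fail. The first statement confirms a prediction of Pickrell. We also prove singularity on Hilbert--Schmidt orthogonal groups, and show that Pickrell's general conjecture about individual translations is false in both directions.
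\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is about the Cameron--Martin theorem on infinite-dimensional Lie groups. Driver and Gordina \cite{DG} proved such a theorem for Heisenberg-like groups, along with $L^p$ bounds, integration by parts formulas and a logarithmic Sobolev inequality. We show that their heat inequalities follow from a single Hilbert--Schmidt condition on the Lie algebra, and that quasi-invariance breaks down completely on two classical families of groups which violate this condition. We begin with the linear theory that suggests the condition.

\subsection{A commutative paradigm}

The following facts may be found in \cite{Bog}.

\begin{thm}\label{t.lin}
Let $(W,H,\mu)$ be an abstract Wiener space.
\begin{enumerate}
\item (Cameron--Martin) The translate of $\mu$ by $w\in W$ is equivalent to $\mu$ if $w\in H$, and singular otherwise.
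\item (Feldman--H\'ajek) If $A$ is bounded and invertible on both $W$ and $H$, then $\mu\circ A^{-1}$ is equivalent to $\mu$ if $A^*A-I$ is Hilbert--Schmidt on $H$, and singular otherwise.
\item (Gross) The measure $\mu$ satisfies a logarithmic Sobolev inequality.
\end{enumerate}
\end{thm}

In the non-commutative theory $H\subset W$ is replaced by a pair of Lie groups $G_{CM}\subset G$, and $\mu$ by the law $\nu_T$ of Brownian motion on $G$ at time $T$. We write $k\nu_T$ and $\nu_Tk$ for its left and right translates. Such measures were constructed on loop groups by Malliavin \cite{Mal}. There the logarithmic Sobolev inequality is due to Driver and Lohrenz \cite{DL} and quasi-invariance to Driver \cite{Dr}, and Inahama \cite{In} extended their methods to Sobolev metrics of all orders $s>1/2$. Nilpotent groups with finite-dimensional commutator subgroup are treated in \cite{DG,Mel}, and hypoelliptic versions in step two in \cite{BGM,DEM}. The general theorem of \cite{DG2} requires approximating finite-dimensional subgroups with a uniform lower Ricci bound.

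Two classical families are not covered by these methods. One consists of the groups of maps on a manifold of dimension at least two; see \cite{Fr,LP} for their curvature. The other consists of the Hilbert--Schmidt groups, whose Ricci curvature Gordina \cite{Go} showed to be unbounded below.

Since $\nu_T$ is invariant under inversion, quasi-invariance under translation by $k$ implies quasi-invariance under conjugation by $k$. Item (2) of Theorem \ref{t.lin} thus led Pickrell to the following.

\begin{conj}[{\cite[Conjecture 3.2]{Pi}}]\label{c.P}
The measure $\nu_T$ is quasi-invariant under translation by $k\in G$ if and only if $k$ lies in the connected group $G_{CM}$ and $\Ad_k^*\Ad_k-I$ is Hilbert--Schmidt on the Lie algebra $\g_{CM}$.
\end{conj}

In particular he predicted \cite[Section 4]{Pi} that quasi-invariance fails for groups of maps as soon as the domain has dimension two, where the criterion is missed only marginally. To our knowledge neither the conjecture nor this prediction had been decided.

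\subsection{Summary of results}

Precise definitions are given in Section \ref{s.2}. The word \emph{admissible} means only that Brownian motion exists as the limit of its usual approximations and that there are enough smooth functions. For $X\in\g_{CM}$ let $S_X=\frac12(\ad_X+\ad_X^*)$, acting on $\g_{CM}$.

\begin{thm}\label{t.A}
Let $G_{CM}\subset G$ be an admissible abstract Wiener group such that every $S_X$ is Hilbert--Schmidt. Then $\kappa:=\sup_{|X|=1}\|S_X\|_{HS}^2$ is finite. For $k\in G_{CM}$ and $T>0$ the measures $k\nu_T$ and $\nu_Tk$ are equivalent to $\nu_T$, and either density $Z$ satisfies
\begin{equation}\label{e.Lp}
\|Z\|_{L^p(\nu_T)}\leq\exp\Big(\frac{(p-1)\kappa}{2(1-e^{-\kappa T})}\,d_{CM}^2(\e,k)\Big),\qquad1<p<\infty.
\end{equation}
Moreover, for all $f$ in the class $\mathcal S$ of Notation \ref{n.S},
\begin{equation}\label{e.LS}
\nu_T(f^2\log f^2)\leq2\,\frac{e^{\kappa T}-1}{\kappa}\,\nu_T(|\nabla f|^2)+\nu_T(f^2)\log\nu_T(f^2).
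\end{equation}
\end{thm}

For $\kappa=0$ the constants are interpreted by continuity. On Heisenberg-like groups they are exactly the constants of \cite[Theorems 8.1 and 8.3]{DG}. The theorem also covers loop groups and allows infinite-dimensional centers, as proposed in \cite[Section 9]{DG}. Its short proof is in Section \ref{s.3}.

Our main result, proved in Sections \ref{s.4}--\ref{s.6}, is a strong form of Pickrell's prediction. Let $M$ be a closed connected Riemannian manifold of dimension $d$. Let $K$ be a compact connected semisimple Lie group, with the negative of the Killing form as inner product on its Lie algebra $\kk$. A smooth cylinder function on $C(M,K)$ is a smooth function of the values at finitely many points.

\begin{thm}\label{t.B}
Suppose $d\geq2$, $s>d/2$ and $T>0$. Let $g_t$ be the Brownian motion on $G=C(M,K)$ associated with $\g_{CM}=H^s(M,\kk)$, and let $\nu_T$ be the law of $g_T$.
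\begin{enumerate}
\item If $k\in C(M,K)$ is not constant, then $k\nu_T$ and $\nu_Tk$ are singular to $\nu_T$. If $k$ is constant, they are equivalent to $\nu_T$.
\item Fix $o\in M$ and let $\hat g_t=g_tg_t(o)^{-1}$. The path $(\hat g_t)_{0\leq t\leq T}$ is almost surely a measurable function of $\hat g_T$.
\item If $h\in\g_{CM}$ is not constant, there is no $Z\in L^1(\nu_T)$ such that $\nu_T(\tilde hf)=\nu_T(fZ)$ for all smooth cylinder functions $f$.
\item There are smooth cylinder functions $f_n$ with $\Var_{\nu_T}f_n=1$ and $\nu_T(|\nabla f_n|^2)\to0$. Thus $\nu_T$ satisfies no Poincar\'e inequality, and hence no logarithmic Sobolev inequality.
\end{enumerate}
\end{thm}

The role of the dimension may be explained informally. The Maurer--Cartan form $A_t=(d_xg_t)g_t^{-1}$ is a martingale. At frequency $N$ the covariance of $A_T$ contains $\int_0^TA_t\,dt$ at relative order $N^{-1}$, while the sampling error from $N^d$ Fourier modes is $N^{-d/2}$. So for $d\geq2$ this integral can be read off from the endpoint. That alone does not give singularity. However, the integral has high frequencies of its own, and correlating them with those of $A_T$ gives $\int_0^TtA_t\,dt$. Continuing, we obtain every time moment, hence the path, and hence its starting point.

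Section \ref{s.7} treats the second family.

\begin{thm}\label{t.C}
On the Hilbert--Schmidt orthogonal group of Example \ref{ex.HS}, $k\nu_T$ and $\nu_Tk$ are singular to $\nu_T$ for every $k\in G_{CM}\setminus\{I\}$ and $T>0$.
\end{thm}

This disproves the ``if'' part of Conjecture \ref{c.P}, and Example \ref{ex.aff} disproves the ``only if'' part. In particular the failure of the Hilbert--Schmidt condition does not by itself imply singularity.

Finally we indicate where our tools come from. Section \ref{s.3} uses the semigroup arguments of Bakry, \'Emery and Ledoux \cite{BGL} and of Wang \cite{Wa}; for the passage from Harnack inequalities to quasi-invariance see \cite{DG2,BGM}. Recovering parameters from quadratic statistics goes back to L\'evy and Baxter \cite{Ba}, and our product estimates are of Bony's type \cite{BCD}. The order $-1$ of $S_X$ on groups of maps appears in \cite{Fr,Pi}. For Gaussian measures under linear transport, obstructions have been derived from the Feldman--H\'ajek theorem in \cite{SL}. That theorem is not available here, since $\nu_T$ is not Gaussian.

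\section{Abstract Wiener Group Preliminaries}\label{s.2}

\begin{df}
An \textbf{abstract Wiener group} is a smooth inclusion of a connected Hilbert Lie group $G_{CM}$ into a separable Banach Lie group $G$ whose Lie algebras form an abstract Wiener space $(\g,\g_{CM},\mu)$. We write $\e$ for the identity, $d_{CM}$ for the left invariant Riemannian distance on $G_{CM}$, $\{h_i\}$ for an orthonormal basis of $\g_{CM}$, and $B$ for the $\g$-valued Brownian motion with $B_1\sim\mu$.
\end{df}

If $b$ is a continuous bilinear form on $\g$, then its restriction to $\g_{CM}$ is of trace class, with trace $\int b(w,w)\,d\mu(w)$; see \cite[Section I.4]{Kuo}.

\begin{nota}\label{n.S}
Let $G_0$ be the identity component of $G$, and let $|g|$ be the distance from $\e$ to $g\in G_0$ in the left invariant length metric given by the norm of $\g$. Then $|gg'|\leq|g|+|g'|$, $|e^X|\leq\|X\|_\g$ and $\|\Ad_g^{\pm1}\|_{\g\to\g}\leq e^{c|g|}$. Put
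\[
\tilde Xf(g)=\tfrac d{dt}\big|_0f(ge^{tX}),\qquad D^nf(X_1,\dots,X_n)=\tilde X_1\cdots\tilde X_nf.
\]
Let $\mathcal S$ be the algebra of smooth real functions on $G_0$ such that $\|D^nf(g)\|\leq C_ne^{C_n|g|}$ for every $n\geq0$, in the norm of multilinear forms on $\g$. For $f,f'\in\mathcal S$ let $\nabla f=\sum_i(\tilde h_if)h_i$ and
\[
Lf=\sum_i\tilde h_i^2f=\int\tilde w^2f\,d\mu(w),\qquad\Gamma(f,f')=\la\nabla f,\nabla f'\ra=\int\tilde wf\,\tilde wf'\,d\mu(w).
\]
The integral formulas show that $Lf$ and $\Gamma(f,f')$ belong to $\mathcal S$. We write $\Gamma(f)=\Gamma(f,f)$.
\end{nota}

\begin{df}
Let $B^n$ be the piecewise linear interpolation of $B$ with mesh $1/n$, and let $g^n$ solve $(g^n)^{-1}\dot g^n=\dot B^n$ with $g_0^n=\e$. The group is \textbf{admissible} if $\mathcal S$ separates the points of $G_0$ and $g^n$ converges in law in $C([0,T],G)$ for each $T$. The limit $g$ is \textbf{Brownian motion}, and $\nu_t=\operatorname{Law}(g_t)$ is the \textbf{heat kernel measure}.
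\end{df}

Separation holds for Hilbert Lie groups (use bump functions), for Lie subgroups of the units of a Banach algebra (use linear functionals), and for simply connected nilpotent groups (use polynomials). The convergence is the Wong--Zakai theorem for $dg=g\circ dB$; see \cite{BC} for loop groups. In Sections \ref{s.4}--\ref{s.7} we define $g$ by this equation and do not use admissibility. There $\nu_T$ is inversion invariant by time reversal.

\begin{lem}\label{l.semi}
On an admissible group $\{\nu_t\}$ is a convolution semigroup of inversion invariant measures. The operators $P_tf(x)=\E f(xg_t)$ preserve $\mathcal S$, with bounds locally uniform in $t$, and
\[
\partial_tP_tf=\tfrac12P_tLf=\tfrac12LP_tf.
\]
\end{lem}

\begin{proof}
We have $g^n_{j/n}=e^{\xi_1}\cdots e^{\xi_j}$, where the $\xi_j$ are independent copies of $B_{1/n}$. This gives the first assertion.

Let $\tau_0=0$, and let $\tau_{j+1}$ be the first grid time after $\tau_j$ at which $g^n$ is at distance more than $1$ from $g^n_{\tau_j}$. By tightness, $\sup_n\E e^{-\theta\tau_1}\to0$ as $\theta\to\infty$. Since $\mathbb P(\tau_j\leq T)\leq e^{\theta T}(\E e^{-\theta\tau_1})^j$, every exponential moment of $J=\max\{j:\tau_j\leq T\}$ is bounded in $n$. By Fernique's theorem the same holds for $J'=\sum_{j\leq nT}\|\xi_j\|1_{\|\xi_j\|>1}$. At grid times $t\leq T$ we have $|g_t^n|\leq2J+1+J'$. Hence $\sup_{t\leq T}|g_t|$ has all exponential moments, and we may differentiate under the expectation:
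\[
D^mP_tf(x)=\E\big[D^mf(xg_t)\circ(\Ad_{g_t}^{-1})^{\otimes m}\big].
\]
So $P_t$ preserves $\mathcal S$. Taylor's formula gives
\[
\E f(xe^{\xi_1})=f(x)+\tfrac1{2n}Lf(x)+O(n^{-3/2}e^{C|x|}).
\]
Summing along the walk and letting $n\to\infty$, we get $P_tf=f+\frac12\int_0^tP_uLf\,du$. Applying this identity to $P_tf$ gives the last equality.
\end{proof}

When Brownian motion starts at a point $g_0$ other than $\e$, we mean that it is multiplied on the left by $g_0$. Our singularity proofs use two elementary facts.

\begin{lem}\label{l.meas}
\begin{enumerate}
\item A weak $L^2$ limit of random variables measurable for a complete $\sigma$-algebra $\mathcal G$ is $\mathcal G$-measurable.
\item If the probability measures $P,P'$ are not mutually singular, there is $C<\infty$ such that for all $F\in L^2(P+P')$,
\[
|P(F)-P'(F)|\leq C\big(\sqrt{\Var_PF}+\sqrt{\Var_{P'}F}\big).
\]
\end{enumerate}
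\end{lem}

\begin{proof}
Closed subspaces are weakly closed, which gives (1). For (2), integrate $|P(F)-P'(F)|\leq|F-P(F)|+|F-P'(F)|$ against the non-zero measure $P\wedge P'$.
\end{proof}

\subsection{Examples}

\begin{ex}[Heisenberg-like groups]\label{ex.Heis}
Let $(W,H)$ and $(\mathbf C',\mathbf C)$ be abstract Wiener spaces with $\mathbf C'$ Hilbert. Let $\omega:W\times W\to\mathbf C'$ be a continuous skew form which maps $H\times H$ continuously into $\mathbf C$. Put $G=W\times\mathbf C'$ and $G_{CM}=H\times\mathbf C$, with
\[
(w,c)(w',c')=\big(w+w',c+c'+\tfrac12\omega(w,w')\big).
\]
The group is admissible, since the Riemann sums for the area integral converge in $L^2$. The groups of \cite{DG} are those with $\dim\mathbf C<\infty$.
\end{ex}

\begin{ex}[Current groups]\label{ex.cur}
Let $G=C(M,K)$ and $\g_{CM}=H^s(M,\kk)$, where $s>d/2$, with norm $\|(1-\Delta)^{s/2}h\|_{L^2}$. Brownian motion is the jointly continuous solution, provided by Kolmogorov's criterion, of
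\begin{equation}\label{e.sde}
dg_t(x)=g_t(x)\circ dB_t(x),\qquad x\in M.
\end{equation}
\end{ex}

\begin{ex}[Hilbert--Schmidt orthogonal groups, \cite{Go}]\label{ex.HS}
Let $G$ consist of the orthogonal operators $g$ on $\ell^2$ with $g-I$ Hilbert--Schmidt. Let $\lambda_j>0$ be distinct numbers with $\sum\lambda_j^2<\infty$. Let $\g_{CM}$ have the orthonormal basis $\lambda_i\lambda_j(e_{ij}-e_{ji})$, $i<j$, where the $e_{ij}$ are the matrix units. The group $G_{CM}$ consists of the endpoints of paths of finite $\g_{CM}$-length starting at $I$.
\end{ex}

\section{The Hilbert--Schmidt Condition and Heat Inequalities}\label{s.3}

In the first subsection we assume the hypotheses of Theorem \ref{t.A}. Then $\kappa<\infty$ by the closed graph theorem.

\begin{rem}
Every $S_X$ is Hilbert--Schmidt if and only if the condition in Conjecture \ref{c.P} holds for every $k\in G_{CM}$. Indeed, the elements satisfying that condition form a subgroup, and for $k=e^{tX}$,
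\[
\Ad_k^*\Ad_k-I=2\int_0^te^{u\ad_X^*}S_Xe^{u\ad_X}\,du.
\]
For small $t>0$ the linear map applied here to $S_X$ is invertible both on bounded and on Hilbert--Schmidt operators.
\end{rem}

\subsection{A Bochner formula}

Let $\Gamma_2(f)=\frac12L\Gamma(f)-\Gamma(f,Lf)$. In finite dimensions the next identity is a rearrangement of the classical formula for the Ricci tensor \cite[Chapter 7]{Be}. In the present form every term converges, and no finite-dimensional subgroups are needed.

\begin{prop}\label{p.Boch}
Let $f\in\mathcal S$, $g\in G_0$ and $X=\nabla f(g)$. At the point $g$,
\[
\Gamma_2(f)=\|D^2f-S_X\|_{HS}^2-\|S_X\|_{HS}^2.
\]
Moreover,
\begin{equation}\label{e.G2}
4\Gamma(f)\big(\Gamma_2(f)+\kappa\Gamma(f)\big)\geq\Gamma(\Gamma(f)).
\end{equation}
\end{prop}

\begin{proof}
Let $b$ be the symmetric part of $D^2f(g)$. It is of trace class on $\g_{CM}$, and $\ad_X$ is bounded there. Treating $X$ as a fixed vector, we find at $g$ that
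\[
\tilde XLf-L\tilde Xf=2\int b([X,w],w)\,d\mu(w)=2\tr(b\ad_X)=2\la D^2f,S_X\ra_{HS}.
\]
Since $\Gamma_2(f)=\|D^2f\|_{HS}^2+L\tilde Xf-\tilde XLf$ at $g$, the identity follows. Discarding the skew part of $D^2f$ gives $\Gamma_2(f)+\kappa\Gamma(f)\geq\|b-S_X\|_{HS}^2$. On the other hand, for $Y\in\g_{CM}$,
\[
\tfrac12\tilde Y\Gamma(f)=D^2f(Y,X)=b(Y,X)+\tfrac12\la[Y,X],X\ra=\la(b-S_X)Y,X\ra.
\]
Thus $\Gamma(\Gamma(f))\leq4|X|^2\|b-S_X\|_{HS}^2$, which proves \eqref{e.G2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.A}]
Let $f\in\mathcal S$ and $F_t=P_{T-t}f$. All functions below lie in $\mathcal S$ with bounds uniform in $t$, so Lemma \ref{l.semi} justifies the differentiations. For $\psi_t=(e^{\kappa t}\Gamma(F_t)+\varepsilon)^{1/2}$, Equation \eqref{e.G2} gives
\[
(\partial_t+\tfrac12L)\psi_t=\frac{e^{\kappa t}(\Gamma_2+\kappa\Gamma)(F_t)}{2\psi_t}-\frac{e^{2\kappa t}\Gamma(\Gamma(F_t))}{8\psi_t^3}\geq0.
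\]
So $P_t\psi_t$ is non-decreasing. Letting $\varepsilon\downarrow0$, we get
\begin{equation}\label{e.grad}
|\nabla P_Tf|\leq e^{\kappa T/2}P_T|\nabla f|.
\end{equation}

Now suppose $\inf f>0$. By \eqref{e.grad} and the Cauchy--Schwarz inequality,
\[
\frac d{dt}P_t(F_t\log F_t)=\frac12P_t\frac{\Gamma(F_t)}{F_t}\leq\frac12e^{\kappa(T-t)}P_T\frac{\Gamma(f)}f.
\]
Integrating, replacing $f$ by $f^2+\varepsilon$ and letting $\varepsilon\downarrow0$ proves \eqref{e.LS}.

Next let $r=p/(p-1)$. Let $\gamma:[0,T]\to G_{CM}$ be a path of length $\ell$ from $k$ to $\e$, parametrized with speed $|\dot\gamma_t|=\ell\kappa e^{-\kappa t}/(1-e^{-\kappa T})$. By \eqref{e.grad}, the function $\phi(t)=P_t(F_t^r)(\gamma_t)$ satisfies
\[
\phi'(t)\geq rP_t\Big(F_t^r\Big[\frac{r-1}2|\nabla\log F_t|^2-e^{\kappa t/2}|\dot\gamma_t||\nabla\log F_t|\Big]\Big)(\gamma_t)\geq-\frac{re^{\kappa t}|\dot\gamma_t|^2}{2(r-1)}\phi(t).
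\]
Integrating and optimizing over $\gamma$ gives $(k\nu_T)(f)\leq C\|f\|_{L^r(\nu_T)}$, where $C$ is the right side of \eqref{e.Lp}.

The bounded elements of $\mathcal S$ form an algebra which separates points and is stable under smooth composition. By the monotone class theorem the inequality extends to all bounded Borel $f\geq0$. Duality gives $k\nu_T\ll\nu_T$ and \eqref{e.Lp}. Using $k^{-1}$ gives equivalence, and inversion gives the statements for $\nu_Tk$.
\end{proof}

\subsection{Examples revisited}

In Example \ref{ex.Heis} we have $\|S_{(A,a)}\|_{HS}^2=\frac12\|\omega(A,\cdot)\|^2_{H^*\otimes\mathbf C}$. So Theorem \ref{t.A} applies whenever each $\omega(A,\cdot):H\to\mathbf C$ is Hilbert--Schmidt, and $-\kappa$ is the constant $k(\omega)$ of \cite{DG}.

For Example \ref{ex.cur} with $M=\R/2\pi\mathbb Z$, write $\la n\ra=(1+|n|^2)^{1/2}$. Then
\[
\|S_X\|_{HS}^2=c\sum_j|\hat X(j)|^2\sum_n\Big(\frac{\la n+j\ra^s}{\la n\ra^s}-\frac{\la n\ra^s}{\la n+j\ra^s}\Big)^2.
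\]
The terms with $|n|\leq2|j|$ contribute $O(\la j\ra^{2s})$ to the inner sum, and the others contribute $O(|j|)$. So $\kappa<\infty$ for all $s>1/2$.

The next example shows the mechanism behind Theorem \ref{t.B} in its simplest form.

\begin{ex}
In Example \ref{ex.Heis} let $H=\ell^2$, let $\mathbf C$ be the skew Hilbert--Schmidt matrices, and let $\omega(x,y)_{ij}=x_iy_j-x_jy_i$. Complete these spaces using summable weights $q_i$ and $q_iq_j$. Write the driving noise as $(B,B')$ and the Brownian motion as $(x(t),c(t))$. Start it at an independent random point of $G_{CM}$ taking two values. For fixed $i$ and $j\to\infty$,
\[
Y_{ij}:=c_{ij}(T)+\tfrac12x_i(T)x_j(T)=B'_{ij}(T)+\int_0^Tx_i\,dB_j+o(1).
\]
Put $x_j^0=x_j(T)$ and $x_j^n=\int_0^Tt^n\,dx_j$ for $n\geq1$. Given the path $x_i$, the products $Y_{ij}x_j^n$, $j>i$, are independent and identically distributed up to an error tending to zero in $L^2$. So they converge weakly to
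\[
\int_0^Tt^nx_i(t)\,dt=\frac{T^{n+1}x_i^0-x_i^{n+1}}{n+1}.
\]
By Lemma \ref{l.meas} and induction, the endpoint determines all these moments, and therefore $x(0)$. Hence $(A,a)\nu_T$ is singular to $\nu_T$ for all $(A,a)\in G_{CM}$ with $A\neq0$.
\end{ex}

\section{Brownian Motion on Current Groups}\label{s.4}

In Sections \ref{s.4}--\ref{s.6} we are in the setting of Theorem \ref{t.B}, and $\alpha:=s-d/2>0$. The hypothesis $d\geq2$ will be used in the form
\begin{equation}\label{e.d2}
s\geq1+\alpha.
\end{equation}
We regard $K$ as a matrix group and let $g_t$ solve \eqref{e.sde} with a non-random initial value $g_0=k\in G$. All estimates are uniform in $t\in[0,T]$.

\subsection{A local model}

Fix $o\in M$. Using normal coordinates, identify a small ball $O'$ about $o$ with a ball about $0$ in $\T^d=\R^d/2\pi\mathbb Z^d$. Let $O$ be a smaller concentric ball, and choose $\chi_0\in C_c^\infty(O')$ equal to $1$ on $O$. Choose a smooth $k_1:\T^d\to K$ uniformly close to $k$ on the support of $\chi_0$, with $k_1=\e$ if $k=\e$.

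We replace $B$, $h_i$ and $k$ by $\chi_0B$, $\chi_0h_i$ and $k_1\exp(\chi_0\log(k_1^{-1}k))$, and solve \eqref{e.sde} on $\T^d$. This does not change $g_t(x)$ for $x\in O$, and it preserves any H\"older or Sobolev regularity of $k$. Until the end of Section \ref{s.5} we work in this model.

We write $\la\cdot,\cdot\ra$ for the pairing of $\kk$-valued functions against Lebesgue measure, and $X\cdot Y$ for the inner product in $\kk$ or $\R^d$. Since multiplication by $\chi_0$ is bounded on $H^s$,
\begin{equation}\label{e.cov1}
\sum_i\la\psi,h_i\ra^2\lesssim\|\psi\|_{H^{-s}}^2.
\end{equation}
By Seeley's theorem \cite{Se}, $(1-\Delta)^{-s}$ is a classical pseudodifferential operator with principal symbol $|\xi|_x^{-2s}$. Hence
\begin{equation}\label{e.cov2}
\sum_ih_i(x)\otimes h_i(y)=\mathcal C(x,y)I_\kk,\qquad\mathcal C(x,y)=\sum_{\xi\in\mathbb Z^d}e^{i(x-y)\cdot\xi}c(x,\xi),
\end{equation}
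where $c$ is a classical symbol of order $-2s$. Its principal part $c_0(x,\xi)$ is real, even and homogeneous of degree $-2s$ in $\xi$, and it is positive for $x\in O$. The function $\sigma(x)=\mathcal C(x,x)$ is smooth.

Since $s>1$, the kernels $\partial_y\mathcal C$ and $\partial_x\partial_y\mathcal C$ have symbols of negative order. They are therefore dominated by integrable functions of $x-y$ (Lemma \ref{l.ker}). By density, the corresponding derivatives of the first identity in \eqref{e.cov2} may be tested against any two $L^2$ functions. We use this to compute covariations.

\begin{nota}
Let $\{e_\ell\}$ be an orthonormal basis of $\kk$, so that $\sum_\ell\ad_{e_\ell}^2=-I$. For $V\in\operatorname{End}\kk$ let $\tau(V)=\sum_\ell[e_\ell,Ve_\ell]$. This does not depend on the basis, and
\[
\tau(I)=0,\qquad\tau(\ad_X)=X.
\]
Let $U_t(x)=\Ad_{g_t(x)}$, an orthogonal matrix. It solves the It\^o equation
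\begin{equation}\label{e.U}
dU=U\ad_{dB}-\tfrac12\sigma U\,dt.
\end{equation}
\end{nota}

\subsection{The Maurer--Cartan form}

For small $\alpha$ the map $g_t$ is too rough for $(\partial_vg_t)g_t^{-1}$ to have a classical meaning. If $k\in H^1$, $v\in\R^d$ and $\psi\in L^2(\T^d,\kk)$, we define
\[
\la\psi,A_t(v)\ra=\la\psi,(\partial_vk)k^{-1}\ra+\int_0^t\la U_u^{-1}\psi,\partial_vdB_u\ra.
\]
The integral exists by \eqref{e.cov1}. For a smooth vector field $V=\sum V_j\partial_j$ we put $A_t(V)=\sum V_jA_t(\partial_j)$. To see that $A_t$ is a function of $g_t$, we compare it with
\[
a_t^z(x):=\tau\big(U_t(x+z)U_t(x)^{-1}\big)=\sum_\ell[U_t(x)e_\ell,U_t(x+z)e_\ell].
\]
Let $r_z(x)=\frac12\sigma(x)+\frac12\sigma(x+z)-\mathcal C(x,x+z)$. This function is bounded and tends to $0$ uniformly as $z\to0$.

\begin{lem}\label{l.MC}
Let $\psi\in L^2$, $z\in\R^d$ and $p<\infty$. Then
\[
\la\psi,a_t^z\ra-\la e^{-tr_z}\psi,a_0^z\ra
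\]
has mean zero and $L^p(\Omega)$ norm $\lesssim|z|\|\psi\|_{L^2}$. If $k\in H^1$, the same bound holds for $\la\psi,a_t^z\ra$, and
\[
\varepsilon^{-1}\la\psi,a_t^{\varepsilon v}\ra\to\la\psi,A_t(v)\ra\quad\text{in }L^p(\Omega)\text{ as }\varepsilon\to0.
\]
\end{lem}

\begin{proof}
Write $\delta_zf=f(\cdot+z)-f$ and $J_t^z(x)X=\tau(U_t(x+z)\ad_XU_t(x)^{-1})$. By \eqref{e.U} and It\^o's formula, $da^z=J^z\delta_zdB-r_za^z\,dt$. Therefore
\[
\la\psi,a_t^z\ra=\la e^{-tr_z}\psi,a_0^z\ra+\int_0^t\big\la\delta_{-z}\big(e^{-(t-u)r_z}(J_u^z)^*\psi\big),dB_u\big\ra.
\]
The matrices $J^z$ are uniformly bounded, and $\delta_{-z}:L^2\to H^{-1}$ has norm at most $|z|$. The first assertion follows from \eqref{e.cov1} and the Burkholder--Davis--Gundy inequality.

As $z\to0$ we have $J_u^z\to U_u$ uniformly in $x$. So for $z=\varepsilon v$ the integrand, divided by $\varepsilon$, converges boundedly in $H^{-1}$ to $-\partial_v(U_u^{-1}\psi)$. Finally, $a_0^z=\tau((\delta_zU_0)U_0^{-1})$. If $k\in H^1$, this is $O(|z|)$ in $L^2$, and $\varepsilon^{-1}a_0^{\varepsilon v}\to(\partial_vk)k^{-1}$ in $L^2$.
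\end{proof}

\begin{nota}
Put $A_t^0=A_t$ and $A_t^n=\int_0^tu^n\,dA_u$ for $n\geq1$. Then
\begin{equation}\label{e.mom}
\int_0^Tt^nA_t\,dt=\frac{T^{n+1}A_T-A_T^{n+1}}{n+1},\qquad n\geq0.
\end{equation}
\end{nota}

\subsection{Norm estimates}

From now on $N$ ranges over $1,2,4,\dots$. Fix a smooth radial $\chi$ equal to $1$ for $|\xi|\leq1$ and to $0$ for $|\xi|\geq2$, and let $\vartheta(\xi)=\chi(\xi)-\chi(2\xi)$. Let $\Delta_1$ have Fourier multiplier $\chi$, and let $\Delta_N$ have multiplier $\vartheta(\xi/N)$ for $N\geq2$. Put $\tilde\Delta_N=\sum_{N/8\leq N'\leq8N}\Delta_{N'}$.

We write $\|\cdot\|_p$ for the norm of $L^p(\Omega\times\T^d)$, and
\[
\|F\|_{\beta,p}=\sup_NN^\beta\|\Delta_NF\|_p.
\]
Multiplication by a smooth non-random function is bounded in this norm, with a bound depending on finitely many derivatives. This is seen by expanding the function in a Fourier series. We write $C^\beta$ for the H\"older--Zygmund spaces, and recall that $C^{\beta'}$ multiplies $H^\beta$ into itself when $0\leq\beta<\beta'$; see \cite{BCD}.

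\begin{lem}\label{l.reg}
Suppose $2\leq p<\infty$, $0<\beta\leq\alpha$ and $\|U_0\|_{\beta,p}<\infty$. Then for $n\geq0$ and smooth $\varphi$,
\[
\|U_t\|_{\beta,p}+\Big\|\varphi\int_0^tu^nU_u\partial_vdB_u\Big\|_{\beta-1,p}\lesssim1.
\]
\end{lem}

\begin{proof}
Let $F$ be a bounded predictable field of linear maps on $\kk$ with values in a finite-dimensional space, and let $j\in\{0,1\}$. We claim that
\begin{equation}\label{e.BDG}
\Big\|\Delta_N\int_0^tF_u\partial_v^jdB_u\Big\|_p^2\lesssim N^{2j}\int_0^t\big(N^{-2\alpha}+\|\tilde\Delta_NF_u\|_p^2\big)\,du.
\end{equation}
Let $\epsilon_\xi(x)=e^{i\xi\cdot x}$. By \eqref{e.cov1}, the quadratic variation of the martingale at the point $x$ has density at most a constant times
\[
\sum_\xi\la\xi\ra^{2j-2s}|\Delta_N(F_u\epsilon_\xi)(x)|^2.
\]
Parseval's identity gives $\sum_\xi|\Delta_N(F_u\epsilon_\xi)(x)|^2\lesssim N^d$. So the terms with $|\xi|\geq N/4$ contribute $O(N^{2j-2\alpha})$. In the other terms $F_u$ may be replaced by $\tilde\Delta_NF_u$. Since $\sum\la\xi\ra^{-2s}<\infty$, their sum has $L^{p/2}$ norm $\lesssim N^{2j}\|\tilde\Delta_NF_u\|_p^2$. The Burkholder--Davis--Gundy and Minkowski inequalities now give \eqref{e.BDG}.

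The bounded process $V_t=e^{t\sigma/2}U_t$ solves $dV=V\ad_{dB}$. For $R<\infty$ let
\[
\phi(t)=\sup_N(N\wedge R)^{2\beta}\|\Delta_NV_t\|_p^2.
\]
This function is bounded, and \eqref{e.BDG} with $j=0$ gives $\phi(t)\lesssim1+\int_0^t\phi$, uniformly in $R$. Gronwall's lemma gives the bound on $U$. The other bound is \eqref{e.BDG} with $j=1$ and $F_u=u^n\varphi U_u$.
\end{proof}

If $k\in C^\beta$ for all $\beta<\alpha$, then Lemma \ref{l.reg} with large $p$ and Bernstein's inequality give
\begin{equation}\label{e.Hol}
\E\|\Delta_NU_t\|_{L^\infty}^2\lesssim N^{-2\beta}\qquad\text{for every }\beta<\alpha.
\end{equation}

\begin{df}
The map $k$ is \textbf{regular} if $k\in C^\beta\cap H^{1+\beta}$ for all $0<\beta<\alpha$.
\end{df}

For regular $k$, interpolation between $L^2$ and $L^\infty$ gives $\|\Delta_NU_0\|_4\lesssim N^{-\beta-1/2}$. Thus Lemma \ref{l.reg} applies with $(\beta,p)=(\alpha,4)$. Also $A_0(v)\in H^\beta$ for all $\beta<\alpha$.

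\begin{lem}\label{l.prod}
Let $\Pi_N$ be the projection onto frequencies $|\xi|\leq N/4$, and put
\[
[Y]_N^2=\E\|\Pi_NY\|_{L^2}^2+\E\|Y\|_{H^{1-s}}^2.
\]
Let $w$ be a random $\kk$-valued function with frequencies in $N/2\leq|\xi|\leq2N$.
\begin{enumerate}
\item If $k$ is regular, then $[U_t^{-1}w]_N\lesssim N^{-\alpha}\|w\|_4$.
\item If \eqref{e.Hol} holds and $w$ is not random, then $[U_t^{-1}w]_N\lesssim N^{-\beta}\|w\|_2$ for every $\beta<\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{e.d2} and the orthogonality of $U_t$,
\[
\|(I-\Pi_N)(U_t^{-1}w)\|_{H^{1-s}}\lesssim N^{1-s}\|w\|_{L^2}\leq N^{-\alpha}\|w\|_{L^2}.
\]
Also $\Pi_N(U_t^{-1}w)=\Pi_N((\tilde\Delta_NU_t)^*w)$. Apply H\"older's inequality, together with Lemma \ref{l.reg} for (1) and \eqref{e.Hol} for (2).
\end{proof}

\section{A Quadratic Statistic}\label{s.5}

In this section $k$ is regular. Fix $X\in\kk$, $v\in\R^d$ and a real odd function $q\in C_c^\infty(\{1<|\xi|<2\})$. Let $Q_N$ have Fourier multiplier $iq(\xi/N)$. It is real, skew-adjoint and of finite rank, and
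\[
Q_Nf(x)=\int_{\R^d}\rho(z)f(x+z/N)\,dz,\qquad\text{where }\int\rho(z)e^{iz\cdot\xi}\,dz=iq(\xi).
\]
Define a smooth function $\lambda$ and a smooth vector field $\zeta$ by
\begin{equation}\label{e.lz}
\lambda(x)=\int q(\xi)(v\cdot\xi)c_0(x,\xi)\,d\xi,\qquad\zeta(x)=\int q(\xi)(v\cdot\xi)^2\nabla_\xi c_0(x,\xi)\,d\xi.
\end{equation}

It\^o corrections will be evaluated with the following lemma, whose proof is deferred to Appendix \ref{s.A}.

\begin{lem}\label{l.ker}
Let $b$ be a classical symbol of order $m<0$ with principal part $b_0$, and let $\mathcal K(x,y)=\sum_\xi e^{i(x-y)\cdot\xi}b(x,\xi)$. Then $\sup_x|\mathcal K(x,x+\cdot)|$ is integrable on $\T^d$. There are non-random functions $\mathcal R_N(x,z)$, converging to some $\mathcal R(x,z)$ in the seminorm
\begin{equation}\label{e.semi}
\int(1+|z|)|\rho(z)|\sup_x|\mathcal R(x,z)|\,dz,
\end{equation}
which is finite on all of them, with the following properties. First,
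\begin{equation}\label{e.Rmom}
\int\rho(z)\mathcal R\,dz=-i\int qb_0\,d\xi,\qquad\int z\rho(z)\mathcal R\,dz=\int b_0\nabla q\,d\xi.
\end{equation}
Second, for bounded scalar random fields $F$ and $F'$, the variable
\begin{equation}\label{e.err}
\iint\rho(z)\big[\mathcal K(x,x+\tfrac zN)-N^{m+d}\mathcal R_N(x,z)\big]F(x)F'(x+\tfrac zN)\,dx\,dz
\end{equation}
has $L^2(\Omega)$ norm at most $o(N^{1-2\alpha})\|F\|_{\alpha,4}\|F'\|_{\alpha,4}$.
\end{lem}

The martingale part of our statistic does not tend to zero, because high frequencies of $U$ and $A$ combine to produce low frequencies. We first identify this contribution.

\begin{prop}\label{p.res}
For $n\geq0$ and smooth real $\varphi$ let
\[
Y_N^{n,\varphi}(t)=N^{2\alpha-1}U_t^{-1}\big[X,Q_N(\varphi A_t^n(v))\big].
\]
These fields are bounded in $L^2(\Omega;H^{1-s})$, uniformly in $N$ and $t$. For each $t$, weakly in that space,
\[
Y_N^{n,\varphi}(t)\wto\frac{t^{n+1}}{n+1}\lambda\varphi\,U_t^{-1}X.
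\]
\end{prop}

\begin{proof}
Write $Y_N=Y_N^{n,\varphi}$.

1. By Lemma \ref{l.reg} and Lemma \ref{l.prod}(1), the stochastic integral in $A_t^n$ contributes $O(N^{2\alpha-1}N^{-\alpha}N^{1-\alpha})=O(1)$ to $[Y_N(t)]_N$. If $n=0$ there is also the initial value $A_0$. By Lemma \ref{l.prod}(2) it contributes $O(N^{2\alpha-1-2\beta})$, which is $o(1)$ for $\beta$ close to $\alpha$. Hence
\begin{equation}\label{e.Yb}
[Y_N(t)]_N\lesssim1,\qquad[Y_N(0)]_N\to0.
\end{equation}

2. For smooth $\psi$, the process $\la\psi,Y_N\ra=N^{2\alpha-1}\la U\psi,[X,Q_N(\varphi A^n(v))]\ra$ is a finite sum of products of real semimartingales. By It\^o's formula,
\begin{equation}\label{e.YIto}
d\la\psi,Y_N\ra=\la[\psi,Y_N],dB\ra-\tfrac12\la\sigma\psi,Y_N\ra\,dt+t^n\la E_N,\partial_vdB\ra+t^nI_N\,dt.
\end{equation}
Here $E_N=N^{2\alpha-1}\varphi U^{-1}Q_N[X,U\psi]$ and, with $y=x+z/N$,
\[
I_N=N^{2\alpha-1}\iint\rho(z)\,\partial_v^y\mathcal C(x,y)\,\varphi(y)\sum_\ell\big(U(x)[e_\ell,\psi(x)]\big)\cdot[X,U(y)e_\ell]\,dx\,dz.
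\]
By Lemmas \ref{l.reg} and \ref{l.prod}, $E_N=O(N^{-1})$ in $L^2(\Omega;H^{1-s})$.

For $I_N$ we use Lemma \ref{l.ker} with $b_0=-i(v\cdot\xi)c_0$. Then $m+d=1-2\alpha$ and $\int\rho\mathcal R\,dz=-\lambda$. The sum over $\ell$ is bounded and continuous in $(x,y)$, and at $y=x$ it equals $-\psi\cdot U^{-1}X$. By dominated convergence,
\[
I_N(t)\to\la\psi,\lambda\varphi U_t^{-1}X\ra
\]
in $L^2(\Omega)$, with norms bounded in $t$.

3. Let $Y$ be any weak limit point of $Y_N$ among predictable elements of $L^2(\Omega\times[0,T];H^{1-s})$. Along the same subsequence $\Pi_NY_N$ has the same limit, so \eqref{e.Yb} shows that $Y\in L^2(\Omega\times[0,T]\times\T^d)$. After integration in time, the first two terms on the right of \eqref{e.YIto} are bounded linear functions of $Y_N$, by \eqref{e.cov1}. They therefore pass to weak limits. Thus $Y$ solves
\begin{equation}\label{e.Ylim}
dY=-[dB,Y]-\tfrac12\sigma Y\,dt+t^n\lambda\varphi U^{-1}X\,dt,\qquad Y(0)=0,
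\end{equation}
in integrated form, for almost every $t$.

Since $\sum_i\|[h_i,Y]\|_{L^2}^2=\int\sigma|Y|^2dx$, this is a linear equation in $L^2(\T^d,\kk)$ with bounded coefficients. Its solution is unique by It\^o's isometry and Gronwall's lemma. By \eqref{e.U}, that solution is $\frac{t^{n+1}}{n+1}\lambda\varphi U_t^{-1}X$. So the whole sequence converges. Equation \eqref{e.YIto} then gives convergence at each fixed $t$.
\end{proof}

\begin{prop}\label{p.main}
Let $\varphi,\tilde\varphi\in C_c^\infty(O)$ be real with $\varphi\tilde\varphi=\varphi$, let $n\geq0$, and put
\[
\Phi_N^n=N^{2\alpha-1}\big\la[X,\varphi A_T^n(v)],\,Q_N(\tilde\varphi A_T(v))\big\ra.
\]
Then, weakly in $L^2(\Omega)$,
\begin{equation}\label{e.main}
\Phi_N^n\wto\frac1{n+1}\big\la\varphi X,\ A_T^{n+1}(\zeta-n\lambda v)-T^{n+1}A_T(\zeta+2\lambda v)\big\ra.
\end{equation}
\end{prop}

\begin{proof}
The corresponding expression at time $0$ is $O(N^{2\alpha-1-2\beta})=o(1)$. Since $\ad_X$ and $Q_N$ are skew-adjoint, It\^o's formula gives
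\[
\Phi_N^n=o(1)-\int_0^T\big\la t^n\varphi Y_N^{0,\tilde\varphi}(t)+\tilde\varphi Y_N^{n,\varphi}(t),\,\partial_vdB_t\big\ra+\int_0^Tt^n\Theta_N(t)\,dt,
\]
where, with $y=x+z/N$,
\[
\Theta_N(t)=N^{2\alpha-1}\iint\rho(z)\,\partial_v^x\partial_v^y\mathcal C(x,y)\,\varphi(x)\tilde\varphi(y)\,X\cdot a_t^{z/N}(x)\,dx\,dz.
\]
By Proposition \ref{p.res} and \eqref{e.cov1}, the stochastic integral converges weakly to
\[
\frac{n+2}{n+1}\la\varphi X,A_T^{n+1}(\lambda v)\ra.
\]

Now apply Lemma \ref{l.ker} with $b_0=(v\cdot\xi)^2c_0$, so that $m+d=2-2\alpha$. Up to an error tending to zero in $L^2(\Omega)$,
\[
\Theta_N(t)=\int\rho(z)\,N\big\la\mathcal R_N(\cdot,z)\,\varphi\,\tilde\varphi(\cdot+z/N)X,\ a_t^{z/N}\big\ra\,dz.
\]
By Lemma \ref{l.MC}, $N\la\psi,a_t^{z/N}\ra$ has $L^2(\Omega)$ norm $\lesssim|z|\|\psi\|_{L^2}$ and converges to $\la\psi,A_t(z)\ra$. The bound allows us to replace $\mathcal R_N\varphi\tilde\varphi(\cdot+z/N)$ by $\mathcal R\varphi$, and then to use dominated convergence in $z$. By \eqref{e.Rmom} and integration by parts,
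\[
\int z\rho(z)\mathcal R\,dz=\int(v\cdot\xi)^2c_0\nabla q\,d\xi=-(\zeta+2\lambda v).
\]
As $A_t(z)$ is linear in $z$, it follows that $\Theta_N(t)\to-\la\varphi X,A_t(\zeta+2\lambda v)\ra$ in $L^2(\Omega)$, with norms bounded in $t$. Combining the two limits and using \eqref{e.mom} gives \eqref{e.main}.
\end{proof}

\section{Heat Kernel Singularity}\label{s.6}

We return to $M$. All test functions will be supported in one of the balls $O$, where the process agrees with its local model.

\subsection{Recovering the path}

\begin{thm}\label{t.rec}
Suppose $g_0$ is independent of $B$ and takes finitely many values, all regular. Let $\mathcal G$ be the complete $\sigma$-algebra generated by $g_T(x)g_T(y)^{-1}$, $x,y\in M$. Then $g_t(x)g_t(y)^{-1}$ is $\mathcal G$-measurable for all $x,y\in M$ and $0\leq t\leq T$.
\end{thm}

\begin{proof}
The limits in Lemma \ref{l.MC} and Proposition \ref{p.main} hold conditionally on each value of $g_0$, and hence unconditionally. Fix $o\in M$ and its ball $O$.

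1. We claim that $\la\psi,A_T^n(v)\ra$ is $\mathcal G$-measurable for all $n$, $v$ and $\psi\in C_c^\infty(O,\kk)$. For $n=0$ this follows from Lemma \ref{l.MC}. Assume it for some $n$. Then $\Phi_N^n$ is a polynomial in finitely many $\mathcal G$-measurable variables. By Lemma \ref{l.meas} and \eqref{e.main},
\[
\la\varphi X,A_T^{n+1}(\zeta-n\lambda v)\ra
\]
is $\mathcal G$-measurable for all $\varphi$, $X$, $q$ and $v$. By a partition of unity, it suffices to show that at each $x\in O$ the vectors $\zeta(x)-n\lambda(x)v$ span $\R^d$ as $q$ and $v$ vary.

Suppose $\eta$ is orthogonal to all of them, with $|\eta|=3/2$, and take $v=\eta$. By \eqref{e.lz}, the odd function
\[
\xi\mapsto(\eta\cdot\xi)^2\,\eta\cdot\nabla_\xi c_0(x,\xi)-n|\eta|^2(\eta\cdot\xi)c_0(x,\xi)
\]
is orthogonal to every $q$. So it vanishes on $1<|\xi|<2$. But by Euler's identity its value at $\xi=\eta$ is
\[
-(2s+n)|\eta|^4c_0(x,\eta)\neq0.
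\]
This contradiction proves the claim.

2. By \eqref{e.mom} and the Weierstrass theorem, each continuous process $\la\psi,A_t(v)\ra$, $t\leq T$, is $\mathcal G$-measurable. The same is then true of their covariations. Put $\mathcal C'=\sum_j\partial_{x_j}\partial_{y_j}\mathcal C$. The sum over $j$ of the covariations of $\la\psi,A(\partial_j)\ra$ and $\la\psi',A(\partial_j)\ra$ is
\[
\int_0^t\iint\mathcal C'(x,y)\,\psi(x)\cdot U_u(x)U_u(y)^{-1}\psi'(y)\,dx\,dy\,du.
\]
The kernel $\mathcal C'$ is smooth off the diagonal. Concentrate $\psi$ at $o$ and $\psi'$ at $y\neq o$, and differentiate in $t$. This shows that $\mathcal C'(o,y)U_t(o)U_t(y)^{-1}$ is $\mathcal G$-measurable.

3. We have $\mathcal C'(o,y)>0$ for $y\neq o$ near $o$. Indeed, if $\alpha>1$, then $\mathcal C'$ is continuous and $\mathcal C'(o,o)\dim\kk=\sum_{i,j}|\partial_jh_i(o)|^2>0$. If $\alpha\leq1$, we use that the principal symbol of $\mathcal C'$ at $o$ is a positive multiple of $|\xi|^{2-2s}$. The asymptotics of Riesz kernels show that $\mathcal C'(o,y)$ is asymptotic to a positive multiple of $|y|^{2\alpha-2}$ if $\alpha<1$, and of $\log(1/|y|)$ if $\alpha=1$.

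Since $o$ was arbitrary and $M$ is connected, $U_t(x)U_t(y)^{-1}$ is $\mathcal G$-measurable for all $x,y\in M$. Finally, $\Ad:K\to\Ad K$ is a covering map, and $t\mapsto g_t(x)g_t(y)^{-1}$ is the unique continuous lift with the given value at $T$.
\end{proof}

The next result disposes of translations which are not regular.

\begin{prop}\label{p.auto}
If $k\in C(M,K)$ and $k\nu_T$ is not singular to $\nu_T$, then $k$ is regular.
\end{prop}

\begin{proof}
1. Let $0<\beta<\alpha$. By \eqref{e.Hol} for the process started at $\e$, the subgroup $C^\beta(M,K)$ has full $\nu_T$-measure. It must meet its left coset by $k$, so $k\in C^\beta$.

2. Let $O_1$ be a ball about $o$ with closure in $O$, let $\psi\in L^2(O_1,\kk)$, and let $z$ be small. Apply Lemma \ref{l.meas}(2) to $\la\psi,a_T^z\ra$, regarded as a function of $g_T$. By Lemma \ref{l.MC},
\[
|\la e^{-Tr_z}\psi,a_0^z\ra|\lesssim|z|\|\psi\|_{L^2},
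\]
where $a_0^z$ is computed from $k$. Hence $\|a_0^z\|_{L^2(O_1)}\lesssim|z|$. Since $k$ is uniformly continuous and $\tau(e^{\ad_Y})=Y+O(|Y|^2)$, we have $|\delta_zk|\lesssim|a_0^z|$ for small $z$. As $o$ is arbitrary, $k\in H^1$.

3. Now $A_T$ is defined for both starting points. By Lemma \ref{l.MC}, on $O$ it is given by the same function of $g_T$ in the two cases. Apply Lemma \ref{l.meas}(2) to $\la\varphi\Delta_N\psi,A_T(v)\ra$, where $\varphi\in C_c^\infty(O)$, $\psi\in L^2$ and $N\geq2$. Its two means are $0$ and $\la\psi,\Delta_N(\varphi(\partial_vk)k^{-1})\ra$. By step 1, \eqref{e.cov1} and Lemma \ref{l.prod}(2), both standard deviations are $\lesssim N^{-\beta}\|\psi\|_{L^2}$. Therefore
\[
\|\Delta_N(\varphi(\partial_vk)k^{-1})\|_{L^2}\lesssim N^{-\beta}\qquad\text{for every }\beta<\alpha.
\]
So $(\partial_vk)k^{-1}$ is locally in $H^\beta$ for all $\beta<\alpha$. Multiplying by $k$ and using step 1 gives $k\in H^{1+\beta}$.
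\end{proof}

\subsection{Proof of Theorem \ref{t.B}}

\begin{proof}
(1) By inversion it suffices to treat one of the two translates in each case. Suppose $k$ is not constant. By Proposition \ref{p.auto} we may assume that it is regular. Let $g_0$ equal $\e$ or $k$ with probability $1/2$ each. By Theorem \ref{t.rec} with $t=0$, the event $\{g_0=k\}$ agrees almost surely with $\{g_T\in F\}$ for some Borel set $F$. Then $(k\nu_T)(F)=1$ and $\nu_T(F)=0$.

If $k$ is constant, write $k=e^{TX}$ with $X\in\kk$. The process $g_te^{tX}$ solves \eqref{e.sde} with $B_t$ replaced by $\int_0^t\Ad_{e^{-uX}}dB_u+tX$. The integral has the law of $B$, because $\Ad_{e^{-uX}}$ is orthogonal on $\g_{CM}$. The Cameron--Martin theorem shows that $\nu_Tk$ is equivalent to $\nu_T$.

(2) This is Theorem \ref{t.rec} with $g_0=\e$.

(3) Suppose such a $Z$ exists. Applying the formula to $f(\cdot\,e^{th})$ and integrating in $t$ gives
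\[
|(\nu_Te^{th})(f)-\nu_T(f)|\leq t\|Z\|_{L^1}\sup|f|.
\]
By the monotone class theorem this holds for all bounded Borel $f$. For small $t>0$ it contradicts (1), since $e^{th}$ is not constant.

(4) Identify $\g_{CM}$ with its dual. Let $\mathcal D_p$ be the closure in $L^p(\nu_T)\times L^p(\nu_T;\g_{CM})$ of the pairs $(f,\nabla f)$ with $f$ a smooth cylinder function. Let $\psi\in C_c^\infty(O,\kk)$ and let $z$ be small. Approximation by Riemann sums shows that
\[
\big(\la\psi,a_T^z\ra,\ h\mapsto\la(J_T^z)^*\psi,\delta_zh\ra\big)\in\mathcal D_4.
\]
By Lemma \ref{l.MC} and the bounded convergence in $H^{-1}$ noted in its proof,
\begin{equation}\label{e.D4}
\big(\la\psi,A_T(v)\ra,\ h\mapsto\la U_T^{-1}\psi,\partial_vh\ra\big)\in\mathcal D_4.
\end{equation}
The product rule then gives
\[
\big(\Phi_N^0,\ h\mapsto-\la\varphi Y_N^{0,\tilde\varphi}(T)+\tilde\varphi Y_N^{0,\varphi}(T),\partial_vh\ra\big)\in\mathcal D_2.
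\]
Put $\Psi=\int_0^T\la\varphi X,A_t(\zeta)\ra\,dt$. By Propositions \ref{p.res} and \ref{p.main} and Equation \eqref{e.mom}, these pairs converge weakly to
\[
\big(-\Psi-2T\la\lambda\varphi X,A_T(v)\ra,\ h\mapsto-2T\la\lambda\varphi U_T^{-1}X,\partial_vh\ra\big).
\]
Adding \eqref{e.D4} with $\psi=2T\lambda\varphi X$, we conclude that $(\Psi,0)\in\mathcal D_2$.

It remains to make $\Psi$ non-constant. We have
\[
\Var\Psi=\int_0^T(T-t)^2\,\E\sum_i\la\varphi U_t^{-1}X,\partial_\zeta h_i\ra^2\,dt.
\]
By step 1 of the proof of Theorem \ref{t.rec} we can choose $\zeta(o)\neq0$. Then choose $\varphi$ with $\operatorname{div}(\varphi\zeta)\not\equiv0$, and $X\neq0$. Some term of the sum is positive at $t=0$ and is continuous in $t$, so $\Var\Psi>0$. Normalizing a sequence of cylinder functions which approximates $(\Psi,0)$ completes the proof.
\end{proof}

\begin{rem}
Let $K$ be any non-abelian compact connected Lie group with an invariant inner product. Projection onto a simple factor of $\Ad K$ takes Brownian motion to the process above, up to a linear change of time. So (4) remains true, and $k\nu_T$ is singular to $\nu_T$ whenever $\Ad\circ k$ is not constant.
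\end{rem}

\section{Hilbert--Schmidt Groups}\label{s.7}

We now turn to Example \ref{ex.HS}. Let $\{e_j\}$ be the standard basis of $\ell^2$, and define diagonal operators by $\Lambda e_j=\lambda_je_j$ and $\Xi e_j=\xi_je_j$, where $\xi_j=\lambda_j^2\sum_{i\neq j}\lambda_i^2$. The entries of $B$ are $\lambda_i\lambda_jb_{ij}$, where $b_{ji}=-b_{ij}$ and the $b_{ij}$, $i<j$, are independent real Brownian motions. In It\^o form,
\begin{equation}\label{e.HS}
dg=g\,dB-\tfrac12g\,\Xi\,dt.
\end{equation}

\begin{proof}[Proof of Theorem \ref{t.C}]
Let $g_0$ equal $I$ or $k$ with probability $1/2$ each, independently of $B$, and let $\mathcal G$ be the completion of $\sigma(g_T)$. As before, it suffices to show that $g_0$ is $\mathcal G$-measurable. Put
\[
R_t=g_t\Lambda^2g_t^{-1},\qquad y_j(t)=\lambda_j^{-1}(g_te_j-e_j).
\]

1. We claim that for each $t\leq T$, as $j\to\infty$,
\begin{equation}\label{e.yy}
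y_j(t)\otimes y_j(T)\wto\int_0^tR_u\,du
\end{equation}
weakly in $L^2(\Omega;HS)$, with norms bounded uniformly in $t$. Since $k\in G_{CM}$, we can write $k-I=\int_0^1k_u\Lambda X_u\Lambda\,du$ with $k_u$ orthogonal and $\int\|X_u\|_{HS}\,du<\infty$. So $y_j(0)\to0$. By \eqref{e.HS}, uniformly in $t$,
\[
y_j(t)=M_j(t)+o(1),\qquad M_j(t)=\sum_{i\neq j}\lambda_i\int_0^tg_ue_i\,db_{ij}(u).
\]
The $M_j(t)$ are bounded in $L^4(\Omega;\ell^2)$. By It\^o's formula,
\[
M_j(t)\otimes M_j(T)=\int_0^tg_u(\Lambda^2-\lambda_j^2e_j\otimes e_j)g_u^{-1}\,du+E_j,
\]
where $E_j$ is bounded in $L^2(\Omega;HS)$ and is a stochastic integral against $\{b_{ij}\}_{i\neq j}$ only. Any fixed $F\in L^2(\Omega;HS)$ has a representation $\E[F|g_0]+\sum_{i<l}\int\phi_{il}\,db_{il}$. The $L^2$ norm of the part of this sum with $j\in\{i,l\}$ tends to zero. So $E_j\wto0$, which proves \eqref{e.yy}.

2. Let
\[
J_n=\int_{T>t_1>\dots>t_n>0}R_{t_1}\cdots R_{t_n}\,dt_1\cdots dt_n.
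\]
By \eqref{e.yy} with $t=T$ and Lemma \ref{l.meas}, $J_1$ is $\mathcal G$-measurable. The identity $\lambda_j^{-1}R_te_j=\lambda_jg_te_j-R_ty_j(t)$ and \eqref{e.yy} give
\[
-\lambda_j^{-1}(J_ne_j)\otimes y_j(T)\wto J_{n+1},
\]
because multiplication by a uniformly bounded random operator preserves weak convergence. So every $J_n$ is $\mathcal G$-measurable.

3. For $\omega\in\R$ let $\Psi_\omega$ be the unitary solution of $\dot\Psi_\omega=i\omega R_t\Psi_\omega$ with $\Psi_\omega(0)=I$. Then $\Psi_\omega(T)=I+\sum_n(i\omega)^nJ_n$ is $\mathcal G$-measurable. Hence so is $Z_\omega(T)$, where
\[
Z_\omega(t)=e^{-i\omega t\Lambda^2}g_t^{-1}\Psi_\omega(t).
\]
By \eqref{e.HS},
\[
dZ_\omega=-\tfrac12\Xi Z_\omega\,dt-e^{-i\omega t\Lambda^2}\,dB\,e^{i\omega t\Lambda^2}Z_\omega.
\]
In terms of matrix entries this gives
\begin{equation}\label{e.Z}
e^{\xi_jT/2}Z_\omega^{jm}(T)=(g_0^{-1})^{jm}-\sum_{l\neq j}\lambda_j\lambda_l\int_0^Te^{\xi_jt/2}e^{i\omega t(\lambda_l^2-\lambda_j^2)}Z_\omega^{lm}(t)\,db_{jl}(t).
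\end{equation}
We have $|Z_\omega^{lm}|\leq1$ and $\E|Z_\omega^{lm}(t)-Z_\omega^{lm}(u)|^2\lesssim|t-u|$, uniformly in $\omega$. So $Z_\omega^{lm}$ can be approximated in $L^2(\Omega\times[0,T])$, uniformly in $\omega$, by bounded step processes on a fixed partition. Since $\lambda_l\neq\lambda_j$, the Riemann--Lebesgue lemma shows that each integrand in \eqref{e.Z} tends weakly to zero as $\omega\to\infty$. The series converges in $L^2$ uniformly in $\omega$. Therefore the left side of \eqref{e.Z} converges weakly to $(g_0^{-1})^{jm}$, and $g_0$ is $\mathcal G$-measurable.
\end{proof}

\subsection{The conjecture revisited}

\begin{ex}
In Example \ref{ex.HS} let $k=\operatorname{diag}(-1,-1,1,1,\dots)$. This is a rotation in the first coordinate plane, so $k\in G_{CM}$. The operator $\Ad_k$ changes the signs of some basis vectors of $\g_{CM}$ and fixes the rest, so $\Ad_k^*\Ad_k=I$. Nevertheless $k\nu_T$ is singular to $\nu_T$ by Theorem \ref{t.C}. Thus the condition in Conjecture \ref{c.P} is not sufficient.
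\end{ex}

\begin{ex}\label{ex.aff}
Let $(W,H,\mu)$ be an infinite-dimensional abstract Wiener space with $W$ Hilbert. Let $G=\R\times W$ and $G_{CM}=\R\times H$, with product $(a,w)(a',w')=(a+a',w+e^aw')$. If $(b,B)$ is the driving noise, then
\[
g_T=\Big(b_T,\int_0^Te^{b_t}\,dB_t\Big)\overset{d}{=}\big(b_T,\sqrt{I_T}\,w\big),\qquad I_T=\int_0^Te^{2b_t}\,dt,
\]
where $w\sim\mu$ is independent of $b$. By Yor's formula \cite{Yor}, $(b_T,I_T)$ has an almost everywhere positive density on $\R\times(0,\infty)$. Left translation by $k=(a,0)$ replaces this pair by $(a+b_T,e^{2a}I_T)$. So $k\nu_T$ is equivalent to $\nu_T$, and by inversion so is $\nu_Tk$. But $\Ad_k^*\Ad_k-I$ equals $(e^{2a}-1)I$ on $H$. Thus the condition in Conjecture \ref{c.P} is not necessary.
\end{ex}

\section{Future directions}

We close with three questions which are not answered here.

\begin{enumerate}
\item Under the hypotheses of Theorem \ref{t.A}, is $k\nu_T$ singular to $\nu_T$ for every $k\notin G_{CM}$?
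\item Suppose $S_X$ is Hilbert--Schmidt only for $X$ in a proper subalgebra. When is $\nu_T$ quasi-invariant under the corresponding connected subgroup? The loops in $K$ inside the loops in its complexification, discussed in \cite{Pi}, are the natural test case.
\item Our proof of Theorem \ref{t.B} uses the symbol of the covariance. For $\dim M\geq2$, is there any Brownian motion on $C(M,K)$ whose heat kernel measures are quasi-invariant under all smooth maps homotopic to a constant?
\end{enumerate}

\appendix

\section{Proof of Lemma \ref{l.ker}}\label{s.A}

\begin{proof}
For $l\in\mathbb Z$ let
\[
\mathcal R_{N,l}(x,z)=N^{-m-d}\sum_{\xi\in\mathbb Z^d}e^{-iz\cdot\xi/N}\,\vartheta\Big(\frac\xi{2^lN}\Big)b(x,\xi).
\]
This vanishes unless $2^lN\geq1$. Poisson summation and integration by parts in $\xi$ give
\begin{equation}\label{e.Pois}
|\mathcal R_{N,l}(x,z)|\lesssim2^{l(m+d)}\sum_{n\in\mathbb Z^d}\big(1+2^l|z-2\pi Nn|\big)^{-d-1}.
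\end{equation}
Taking $N=1$ and summing over $l\geq0$ proves the integrability of $\sup_x|\mathcal K(x,x+\cdot)|$, since $m<0$. As $\rho$ is a Schwartz function, \eqref{e.Pois} also bounds the seminorm \eqref{e.semi} of $\mathcal R_{N,l}$ by a constant times $\min(2^{lm},2^{l(m+d)})$.

For fixed $l$ and $z$, convergence of Riemann sums gives, uniformly in $x$,
\[
\mathcal R_{N,l}(x,z)\to\mathcal R_{\infty,l}(x,z):=\int e^{-iz\cdot\xi}\vartheta(2^{-l}\xi)b_0(x,\xi)\,d\xi.
\]
By bounded convergence this also holds in the seminorm. We distinguish two cases.

If $m>-d$, put
\[
\mathcal R_N=N^{-m-d}b(x,0)+\sum_{l\in\mathbb Z}\mathcal R_{N,l},\qquad\mathcal R=\sum_{l\in\mathbb Z}\mathcal R_{\infty,l}.
\]
The bounds above are summable, so $\mathcal R_N\to\mathcal R$. In this case \eqref{e.err} is zero.

If $m\leq-d$, put $\mathcal R_N=\sum_{l\geq-1}\mathcal R_{N,l}$ and $\mathcal R=\sum_{l\geq-1}\mathcal R_{\infty,l}$. Again $\mathcal R_N\to\mathcal R$. Now \eqref{e.err} equals
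\[
\sum_{|\xi|\leq N/2}\chi(4\xi/N)\int b(x,\xi)F(x)\Big(\int\rho(z)e^{-iz\cdot\xi/N}F'(x+z/N)\,dz\Big)dx.
\]
The inner integral applies to $F'$ the bounded multiplier $\eta\mapsto iq((\eta-\xi)/N)$, which is supported in $N/2\leq|\eta|\leq3N$. By Plancherel's theorem and H\"older's inequality, the term indexed by $\xi$ has $L^2(\Omega)$ norm
\[
\lesssim\|\tilde\Delta_N(b(\cdot,\xi)F)\|_4\,\|\tilde\Delta_NF'\|_4\lesssim\la\xi\ra^mN^{-2\alpha}\|F\|_{\alpha,4}\|F'\|_{\alpha,4}.
\]
Since $\sum_{|\xi|\leq N}\la\xi\ra^m\lesssim\log(2N)=o(N)$, this is the required estimate.

In both cases the cutoffs $\vartheta(2^{-l}\xi)$ which occur in $\mathcal R$ sum to $1$ on the support of $q$. So \eqref{e.Rmom} follows from
\[
\int\rho(z)e^{-iz\cdot\xi}\,dz=-iq(\xi),\qquad\int z\rho(z)e^{-iz\cdot\xi}\,dz=\nabla q(\xi).\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

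\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BGM} F. Baudoin, M. Gordina and T. Melcher, \emph{Quasi-invariance for heat kernel measures on sub-Riemannian infinite-dimensional Heisenberg groups}, Trans. Amer. Math. Soc. \textbf{365} (2013).

\bibitem{Ba} G. Baxter, \emph{A strong limit theorem for Gaussian processes}, Proc. Amer. Math. Soc. \textbf{7} (1956).

\bibitem{Be} A. L. Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{Bog} V. I. Bogachev, \emph{Gaussian measures}, Amer. Math. Soc., 1998.

\bibitem{BC} Z. Brze\'zniak and A. Carroll, \emph{Approximations of the Wong--Zakai type for stochastic differential equations in M-type 2 Banach spaces with applications to loop spaces}, S\'eminaire de Probabilit\'es XXXVII, Springer, 2003.

\bibitem{Dr} B. K. Driver, \emph{Integration by parts and quasi-invariance for heat kernel measures on loop groups}, J. Funct. Anal. \textbf{149} (1997); correction, \textbf{155} (1998).

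\bibitem{DEM} B. K. Driver, N. Eldredge and T. Melcher, \emph{Hypoelliptic heat kernels on infinite-dimensional Heisenberg groups}, Trans. Amer. Math. Soc. \textbf{368} (2016).

\bibitem{DG} B. K. Driver and M. Gordina, \emph{Heat kernel analysis on infinite-dimensional Heisenberg groups}, J. Funct. Anal. \textbf{255} (2008), 2395--2461.

\bibitem{DG2} B. K. Driver and M. Gordina, \emph{Integrated Harnack inequalities on Lie groups}, J. Differential Geom. \textbf{83} (2009).

\bibitem{DL} B. K. Driver and T. Lohrenz, \emph{Logarithmic Sobolev inequalities for pinned loop groups}, J. Funct. Anal. \textbf{140} (1996), 381--448.

\bibitem{Fr} D. S. Freed, \emph{The geometry of loop groups}, J. Differential Geom. \textbf{28} (1988).

\bibitem{Go} M. Gordina, \emph{Hilbert--Schmidt groups as infinite-dimensional Lie groups and their Riemannian geometry}, J. Funct. Anal. \textbf{227} (2005).

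\bibitem{In} Y. Inahama, \emph{Logarithmic Sobolev inequality on free loop groups for heat kernel measures associated with the general Sobolev spaces}, J. Funct. Anal. \textbf{179} (2001).

\bibitem{Kuo} H.-H. Kuo, \emph{Gaussian measures in Banach spaces}, Lecture Notes in Math. 463, Springer, 1975.

\bibitem{LP} A. Larrain-Hubach and D. Pickrell, \emph{Sobolev maps into compact Lie groups and curvature}, arXiv:1710.02012.

\bibitem{Mal} P. Malliavin, \emph{Hypoellipticity in infinite dimensions}, in Diffusion processes and related problems in analysis, Vol. I, Birkh\"auser, 1990.

\bibitem{Mel} T. Melcher, \emph{Heat kernel analysis on semi-infinite Lie groups}, J. Funct. Anal. \textbf{257} (2009).

\bibitem{Pi} D. Pickrell, \emph{Heat kernel measures and critical limits}, in Developments and trends in infinite-dimensional Lie theory, Birkh\"auser, 2011. Numbering follows arXiv:0711.0410.

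\bibitem{Se} R. T. Seeley, \emph{Complex powers of an elliptic operator}, Proc. Sympos. Pure Math. \textbf{10}, Amer. Math. Soc., 1967.

\bibitem{SL} A.-S. de Suzzoni and M. Latocca, \emph{Obstruction to quasi-invariance of Gaussian measures under transport flows on Riemannian manifolds}, arXiv:2609.01105.

\bibitem{Wa} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields \textbf{109} (1997).

\bibitem{Yor} M. Yor, \emph{On some exponential functionals of Brownian motion}, Adv. in Appl. Probab. \textbf{24} (1992).

\end{thebibliography}

\end{document}
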